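\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ddd}{\,\mathchar'26\mkern-11mu\mathrm{d}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\bra}[1]{\langle#1\rangle}
\newcommand{\TT}{T^{\varphi_1,\varphi_2}_{\sigma}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title{Sharp orders for bilinear Fourier integral operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

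\begin{abstract}
We find the largest order $m$ for which bilinear Fourier integral operators with amplitudes in $S^m_{1,0}(n,2)$ and non-degenerate phases are bounded from $h^p\times h^q$ to $L^r$, for all $0<p,q\leq\infty$ and $\frac1r=\frac1p+\frac1q$. We do the same under any prescribed lower bound on the rank of the frequency Hessian. In contrast with the linear theorem of Seeger, Sogge and Stein, curvature improves the order. We also find the critical order for the phases of the wave equation, which in part of the range is better still. This answers a question of Kato, Miyachi and Tomita.
\end{abstract}

\maketitle

\section{Introduction}

A linear Fourier integral operator (FIO) on $\R^n$, $n\geq2$, has the form
\[
T^\varphi_\tau f(x)=\int \tau(x,\xi)\,e^{i\varphi(x,\xi)}\widehat f(\xi)\ddd\xi ,
\qquad \ddd\xi=(2\pi)^{-n}\dd\xi,
\]
where $\tau$ is an amplitude of order $m$ with compact support in $x$, and $\varphi$ is a non-degenerate phase function. A.~Seeger, C.~Sogge and E.~Stein \cite{SSS} proved that it is bounded on $L^p$, $1<p<\infty$, if $m\leq-(n-1)|\frac1p-\frac12|$. The \emph{wave phase} $x\cdot\xi+|\xi|$ shows that no larger order is possible.

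The aim of this paper is to find the corresponding sharp orders for the bilinear operators
\begin{equation}\label{eq:T}
\TT(f,g)(x)=\iint\sigma(x,\xi,\eta)\,e^{i\varphi_1(x,\xi)+i\varphi_2(x,\eta)}\widehat f(\xi)\widehat g(\eta)\ddd\xi\ddd\eta ,
\end{equation}
acting from $L^p\times L^q$ to $L^r$ with $\frac1r=\frac1p+\frac1q$. Hardy spaces are used for $p,q\leq1$.

Let us recall what is known. After the first results of L.~Grafakos and M.~Peloso \cite{GP}, boundedness for $1\leq p,q\leq\infty$ and
\begin{equation}\label{eq:RRS}
m\leq-(n-1)\Big(\Big|\frac1p-\frac12\Big|+\Big|\frac1q-\frac12\Big|\Big)
\end{equation}
was established by S.~Rodr\'iguez-L\'opez, D.~Rule and W.~Staubach \cite{RRS}. The same order appears in recent work on complex phases \cite{CMO}. T.~Kato, A.~Miyachi and N.~Tomita \cite{KMT1} showed that \eqref{eq:RRS} is sharp for multipliers when $p,q\geq1$ lie on the same side of $2$, but that it can be improved otherwise. For $p<2<q$ we shall always write
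\[
a=\frac1p-\frac12,\qquad b=\frac12-\frac1q .
\]
Their condition, for $p\geq1$, is
\begin{equation}\label{eq:KMT}
m\leq-\max\{(n-1)a+b,\ a+(n-1)b\}.
\end{equation}
It was proved for multipliers in \cite{KMT1} and extended to the operators \eqref{eq:T} in \cite{KMT2}. Using the wave phase, they showed that \eqref{eq:KMT} is sharp on the line $\frac1p+\frac1q=1$. They left open whether it is sharp anywhere else.

We settle this question, and the answer depends on the phases.
\begin{itemize}
\item In the class of all non-degenerate phases, \eqref{eq:KMT} is necessary and sufficient for all $0<p<2<q\leq\infty$.
\item In the class of phases with $\operatorname{rank}\partial^2_{\xi\xi}\varphi_1\geq k$, where $1\leq k\leq n-1$, the necessary and sufficient condition is
\[
m\leq-\max\{(n-1)a+b,\ ka+(n-k)b,\ (n-1)b-(k-2)a\}.
\]
This is weaker than \eqref{eq:KMT} whenever $k\geq2$ and $\frac1p+\frac1q<1$.
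\item For two wave phases the critical order is
\[
-\max\Big\{(n-1)a+b,\ a+\frac n2\,b,\ (n-1)b-(n-2)a\Big\}.
\]
When $n\geq3$ and $b>2a$, this is larger than the sharp order for the class of phases of maximal rank.
\end{itemize}
For example, take $n=3$ and $L^{8/5}\times L^\infty\to L^{8/5}$. The order in \cite{RRS} is $-5/4$ and the order in \cite{KMT1,KMT2} is $-9/8$. The sharp order for phases of maximal rank is $-1$, and the critical order for the wave phase is $-7/8$.

The sufficiency in the first two statements comes from shifting the exponents in H\"older's inequality. We regard $g$ as a locally $L^s$ function for some $s<q$, and we use an $L^p$-improving estimate for $f$. This develops the use of local $L^2$ estimates for $g\in L^\infty$ in \cite{KMT1}.

The wave phase needs a different argument. If $g$ is bounded, then the square of the modulus of a dyadic piece of $e^{i|D|}g$ is the density of a one-dimensional Frostman measure. We prove an essentially sharp fixed-time estimate for the wave propagator with respect to such measures. Its proof restricts waves to the intersection of two unit spheres. When $n\geq5$, a stereographic projection reduces the resulting bound to the endpoint Strichartz estimate of M.~Keel and T.~Tao \cite{KT}. Other estimates for waves relative to fractal measures can be found in \cite{CHL,HKL}. Our examples for the wave phase are modelled on the quasi-extremals for spherical averages described by B.~Stovall \cite{Sto}, who observed that they are more rigid than those for the paraboloid.

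The results are stated in Section \ref{sec:main}. Section \ref{sec:linear} contains a localisation lemma and the linear estimates. The bounds for general phases are proved in Section \ref{sec:general} and those for the wave phase in Section \ref{sec:wave}. Section \ref{sec:examples} contains the counterexamples. The proof of the weighted estimate occupies Section \ref{sec:weighted}.

\section{Main results}\label{sec:main}

Throughout the paper $n\geq2$, and $N$ denotes an arbitrarily large number.

\begin{defn}
For $d=1,2$, the class $S^m_{1,0}(n,d)$ consists of the smooth functions on $\R^n\times\R^{dn}$ satisfying $|\partial_\Xi^\alpha\partial_x^{\alpha'}\sigma(x,\Xi)|\leq C_{\alpha,\alpha'}\bra{\Xi}^{m-|\alpha|}$ for all multi-indices $\alpha,\alpha'$. Unless stated otherwise, amplitudes vanish for $x$ outside a compact set $\mathcal K$.
\end{defn}

\begin{defn}
A real function $\varphi\in C^\infty(\R^n\times(\R^n\setminus\{0\}))$, positively homogeneous of degree one in $\xi$, is a \emph{non-degenerate phase} if $\det\partial^2_{x\xi}\varphi\neq0$ on $\mathcal K\times(\R^n\setminus\{0\})$. It has \emph{rank at least $k$} if $\operatorname{rank}\partial^2_{\xi\xi}\varphi\geq k$ on the same set.
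\end{defn}

The largest possible rank is $n-1$, and the wave phase attains it.

We write $h^p$ for Goldberg's local Hardy space, with $h^p=L^p$ for $1<p\leq\infty$. Given $p$ and $q$, we say that $\TT$ is \emph{bounded} if
\begin{equation}\label{eq:bdd}
\big\|\TT(f,g)\big\|_{L^r}\leq C\norm f_{h^p}\norm g_{h^q},\qquad \frac1r=\frac1p+\frac1q,
\end{equation}
for all Schwartz functions $f,g$. When $p=q=\infty$, $L^r$ is replaced by $\mathrm{BMO}$. By symmetry it is enough to consider $p\leq q$.

Fix a real radial $\Theta\in C_c^\infty$ which equals one for $|\xi|\leq1$ and vanishes for $|\xi|\geq2$. Put $\Theta_j=\Theta(2^{-j}\cdot)$, $\psi_0=\Theta_0$, and $\psi_j=\Theta_j-\Theta_{j-1}$ for $j\geq1$. We use some standard consequences of the identification $h^p=F^0_{p,2}$; see \cite{Tri}. First,
\begin{equation}\label{eq:sob}
\big\|\bra D^{-n(\frac1p-\frac12)}f\big\|_{L^2}\lesssim\norm f_{h^p}\ \ (p\leq2),\qquad
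|\widehat f(\xi)|\lesssim\bra\xi^{n(\frac1p-1)}\norm f_{h^p}\ \ (p\leq1).
\end{equation}
Secondly, if the Schwartz functions $u_j$, $j\geq0$, have spectra in $\{C^{-1}2^j\leq|\zeta|\leq C2^j\}$, then for finite sums
\begin{equation}\label{eq:corona}
\Big\|\sum_ju_j\Big\|_{L^r}\lesssim\Big\|\Big(\sum_j|u_j|^2\Big)^{1/2}\Big\|_{L^r},\qquad 0<r<\infty .
\end{equation}
The known bounds for FIOs that we need are the following.

\begin{thm}\label{thm:known}
Let the phases be non-degenerate.
\begin{enumerate}
\item[\textbf{T.1}] If $0<p<\infty$ and $\tau\in S^m_{1,0}(n,1)$ with $m\leq-(n-1)|\frac1p-\frac12|$, then $\|T^\varphi_\tau f\|_{L^p}\leq C\norm f_{h^p}$. The constant is controlled by finitely many seminorms of $\tau$.
\item[\textbf{T.2}] If $2\leq p\leq q=\infty$ and $\sigma\in S^m_{1,0}(n,2)$ with $m$ as in \eqref{eq:RRS}, then $\TT$ is bounded.
\end{enumerate}
\end{thm}

Statement T.1 is from \cite{SSS} for $p\geq1$ and from \cite{PS} for $p<1$. The cases $p=2$ and $p=\infty$ of T.2 are in \cite[Theorem 2.7]{RRS}, and the others follow by analytic interpolation, as explained there.

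For $p<2<q$ and $1\leq k\leq n-1$, define
\begin{align*}
\mu_k&=\max\{(n-1)a+b,\ ka+(n-k)b,\ (n-1)b-(k-2)a\},\\
\mu_W&=\max\{(n-1)a+b,\ a+\tfrac n2b,\ (n-1)b-(n-2)a\}.
\end{align*}
The three expressions in $\mu_k$ give the maximum for $b\leq a$, for $a\leq b\leq2a$ and for $b\geq2a$, respectively. Condition \eqref{eq:KMT} reads $m\leq-\mu_1$. We have $\mu_W=\mu_{n-1}$ if $n=2$ or $b\leq2a$, and $\mu_W<\mu_{n-1}$ otherwise.

\begin{thm}\label{thm:main}
Let $0<p\leq q\leq\infty$, let $\sigma\in S^m_{1,0}(n,2)$, and let $\varphi_1,\varphi_2$ be non-degenerate phases. Then $\TT$ is bounded in each of the following cases:
\begin{enumerate}
\item[(i)] $q\leq2$ or $p\geq2$, and $m$ satisfies \eqref{eq:RRS};
\item[(ii)] $p<2<q$ and $m\leq-\mu_1$;
\item[(iii)] $p<2<q$, $\varphi_1$ has rank at least $k$ with $2\leq k\leq n-1$, and $m\leq-\mu_k$.
\end{enumerate}
In each case the bound on $m$ is sharp. For every larger $m$, there are an amplitude and phases satisfying the other hypotheses for which $\TT$ is unbounded.
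\end{thm}

\begin{thm}\label{thm:wave}
Let $0<p<2<q\leq\infty$, and let $\varphi_1$ and $\varphi_2$ both be the wave phase.
\begin{enumerate}
\item[(i)] If $m<-\mu_W$, then $\TT$ is bounded for every $\sigma\in S^m_{1,0}(n,2)$. The same holds for $m=-\mu_W$ if $n=2$ or $b\leq2a$. When $p>1$, the amplitude need not have compact support in $x$.
\item[(ii)] If $m>-\mu_W$, then $\TT$ is unbounded for some $\sigma\in S^m_{1,0}(n,2)$. The amplitude can be chosen either compactly supported in $x$ or independent of $x$.
\end{enumerate}
\end{thm}

Our counterexamples have their spectra in annuli, so they apply equally to the Hardy spaces $H^p$. Comparing $\mu_W$ with $\mu_1$, we obtain the answer to the question in \cite{KMT1}.

\begin{cor}
Let $1\leq p<2<q\leq\infty$. The order \eqref{eq:KMT} is optimal for the multipliers $e^{i(|\xi|+|\eta|)}\sigma(\xi,\eta)$ if and only if $n=2$ or $\frac1p+\frac1q\geq1$.
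\end{cor}

\begin{rem}
For $p\geq1$, and with $H^1$ in place of $h^1$, the boundedness in Theorem \ref{thm:main}(i) and (ii) is due to \cite{RRS} and \cite{KMT1,KMT2}, respectively. We prove these cases again, apart from T.2, because our argument covers them together with (iii) and with $p<1$.

Theorem \ref{thm:main} includes every endpoint. Theorem \ref{thm:wave} determines the critical order in all cases, but it does not decide whether the operator is bounded at $m=-\mu_W$ when $n\geq3$ and $b>2a$.
\end{rem}

\section{Localisation and linear estimates}\label{sec:linear}

Fix $\chi\in C_c^\infty$ equal to one on $\mathcal K$, with support so close to $\mathcal K$ that the hypotheses on the phases hold on $\supp\chi$. By Euler's identity and non-degeneracy,
\begin{equation}\label{eq:grad}
|\nabla_x\varphi_i(x,\xi)|\approx|\xi|\qquad(x\in\supp\chi,\ i=1,2).
\end{equation}
Choose $R\geq1$ such that $|\nabla_\xi\varphi_i|\leq R/2$ there. We call a Schwartz function $f$, regarded as an element of $h^p$, \emph{localised} if $p\leq1$ or $\supp f\subset B(0,2R)$. By \eqref{eq:sob} and H\"older's inequality, a localised function satisfies
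\begin{equation}\label{eq:poly}
|\widehat f(\xi)|\lesssim\bra\xi^{n/p}\norm f_{h^p}.
\end{equation}
Put $\norm f_{p,*}=\norm f_{h^p}$ for $p\leq1$, and
\[
\norm f_{p,*}=\norm f_{L^p(B(0,2R))}+\int|f(y)|\bra y^{-n-1}\dd y\qquad(p>1).
\]
In both cases $\norm f_{p,*}\lesssim\norm f_{h^p}$.

\begin{lem}\label{lem:loc}
Suppose that either $p\leq q<\infty$ and \eqref{eq:RRS} holds, or $p<2<q$ and $m\leq-(n-1)a$. If \eqref{eq:bdd} holds for localised functions, then for all Schwartz functions
\[
\big\|\TT(f,g)\big\|_{L^r}\lesssim\norm f_{p,*}\norm g_{q,*}.
\]
\end{lem}

\begin{proof}
Let $\tau$ be a linear amplitude of order zero supported in $\supp\chi$. The kernel $K(x,y)$ of $T^{\varphi_i}_\tau$ satisfies
\begin{equation}\label{eq:far}
|\partial_x^\alpha K(x,y)|\lesssim\bra y^{-n-1}\qquad(|y|\geq R).
\end{equation}
For the high frequencies this follows by integration by parts, since $|\nabla_\xi\varphi_i-y|\geq|y|/2$. For the low frequencies write $e^{i\varphi_i}=1+(e^{i\varphi_i}-1)$. The first term gives a rapidly decreasing kernel. The part of the second with $|\xi|\approx2^{-l}$ contributes $O(2^{-l(n+1)}(1+2^{-l}|y|)^{-N})$, and summing over $l\geq0$ gives \eqref{eq:far}.

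If $q>1$, use a smooth cut-off to write $g=g_0+g_1$, where $g_0$ is localised and $g_1$ vanishes on $B(0,R)$. Do the same for $f$ if $p>1$; otherwise put $f_0=f$. Since $m\leq0$, the function $\bra\xi^{|\alpha|-m}\partial_\xi^\alpha\sigma$ is an amplitude of order zero in $(x,\eta)$, uniformly in $\xi$. Hence \eqref{eq:far} shows that
\[
\tau(x,\xi)=\int\sigma(x,\xi,\eta)e^{i\varphi_2(x,\eta)}\widehat{g_1}(\eta)\ddd\eta
\]
belongs to $S^m_{1,0}(n,1)$, with seminorms $O(\norm g_{q,*})$. Now $\TT(f,g_1)=T^{\varphi_1}_\tau f$ is supported in $\mathcal K$, and $r\leq p$. We may therefore bound $T_\tau^{\varphi_1}f_0$ by T.1 and $T_\tau^{\varphi_1}f_1$ by \eqref{eq:far}.

In the same way, $\TT(f_1,g_0)$ is a linear FIO of order $m$ applied to $g_0$. Under the first hypothesis we use T.1 with the exponent $q$. Under the second we use it with the exponent $2$, noting that $r<2<q$.
\end{proof}

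A sequence $(\beta_j)_{j\geq0}$ is a \emph{ball family} if the functions $\beta_j(2^j\cdot)$ are supported in a fixed ball and have uniformly bounded derivatives of each order. It is an \emph{annular family} if, in addition, these functions vanish on a fixed neighbourhood of the origin for $j\geq1$.

We call $(p,s,\nu)$ \emph{admissible} for the phase $\varphi$ in the following three cases, where $a=\frac1p-\frac12$:
\begin{enumerate}
\item[(A)] $0<p=s<\infty$ and $\nu=(n-1)|a|$;
\item[(B)] $0<p<2$, $p\leq s\leq2$ and $\nu=(n-1)a+\frac1p-\frac1s$;
\item[(C)] $\varphi$ has rank at least $k$, $1<p<2\leq s\leq p'$ and $\nu=na+(n-k)(\frac12-\frac1s)$.
\end{enumerate}
The estimates behind (C) are of classical type; see \cite{Bre}.

\begin{lem}\label{lem:sq}
Let $(p,s,\nu)$ be admissible for $\varphi$, and let $T=T^\varphi_\chi$. Then
\begin{align}
\Big\|\Big(\sum_j|2^{-j\nu}T\beta_j(D)f|^2\Big)^{1/2}\Big\|_{L^s}&\lesssim\norm f_{h^p}&&\text{for annular families,}\label{eq:Q}\\
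\Big\|\sup_j|2^{-j\nu}T\beta_j(D)f|\Big\|_{L^s}&\lesssim\norm f_{h^p}&&\text{for ball families.}\label{eq:M}
\end{align}
The constants are bounded by finitely many seminorms of the functions $\beta_j(2^j\cdot)$.
\end{lem}

\begin{proof}
In case (A), the amplitudes $\chi(x)\sum_j\pm2^{-j\nu}\beta_j(\xi)$ are bounded in $S^{-\nu}_{1,0}(n,1)$. So \eqref{eq:Q} follows from T.1 and Khintchine's inequality. If $s=2$ and $\nu=na$, it follows from the $L^2$ boundedness of $T$ and \eqref{eq:sob}.

If $\varphi$ has rank at least $k$, stationary phase in $k$ of the variables shows that the kernel of $T\beta_j(D)$ is $O(2^{j(n-k/2)})$. Interpolation with the $L^2$ bound gives
\[
\norm{T\beta_j(D)}_{L^p\to L^{p'}}\lesssim2^{j(2n-k)a}.
\]
Let $\widetilde\psi_j$ be an annular family equal to one on $\supp\beta_j$. For $s=p'$, Minkowski's inequality bounds the left side of \eqref{eq:Q} by a multiple of $(\sum_j\|\widetilde\psi_j(D)f\|_{L^p}^2)^{1/2}$. This is $O(\norm f_{L^p})$ because $1<p\leq2$. In (B) and (C) the number $\nu$ is an affine function of $1/s$. The remaining values of $s$ therefore follow from H\"older's inequality, applied first to the sum and then to the integral.

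We turn to \eqref{eq:M}. Suppose that $\nu>0$, and write $\beta_j=\sum_{l\leq j+C}\beta_j\psi_l$. For each $i\geq-C$, the family $(\beta_{l+i}\psi_l)_l$ is annular, uniformly in $i$. Its contribution carries a factor $2^{-i\nu}$, so we can apply \eqref{eq:Q} and sum in $i$.

If $\nu=0$, then $p=s=2$. The functions $\gamma_j=\beta_j-\beta_j(0)\Theta_j$ satisfy $\sum_j|\gamma_j|^2\lesssim1$, so they are controlled by an $L^2$ square function. It remains to treat $\beta_j=\Theta_j$. By \eqref{eq:grad} and integration by parts,
\[
\int\chi(x)e^{i\varphi(x,\xi)-ix\cdot\zeta}\dd x=O\big((1+|\xi|+|\zeta|)^{-N}\big)\quad\text{unless }|\zeta|\approx|\xi|.
\]
Hence $\norm{\psi_i(D)T\psi_l(D)}_{L^2\to L^2}\lesssim2^{-|i-l|}$. Since
\[
T\Theta_j(D)-\Theta_j(D)T=\Big(\sum_{l\leq j<i}-\sum_{i\leq j<l}\Big)\psi_i(D)T\psi_l(D),
\]
this commutator applied to $f$ has $L^2$ norm at most $C\sum_l2^{-|j-l|}\|\widetilde\psi_l(D)f\|_{L^2}$, where now $\widetilde\psi_l=1$ on $\supp\psi_l$. These norms are square summable in $j$. Finally, $\sup_j|\Theta_j(D)Tf|$ is dominated by the Hardy--Littlewood maximal function of $Tf$.
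\end{proof}

\section{General phases: estimates at the critical order}\label{sec:general}

\begin{prop}\label{prop:shift}
Let $(p_i,s_i,\nu_i)$ be admissible for $\varphi_i$, $i=1,2$. If $\frac1r=\frac1{s_1}+\frac1{s_2}$ and $m\leq-\nu_1-\nu_2$, then for localised $f$ and $g$
\[
\big\|\TT(f,g)\big\|_{L^r}\lesssim\norm f_{h^{p_1}}\norm g_{h^{p_2}}.
\]
\end{prop}

\begin{proof}
Normalise both norms on the right to be one. We use the decomposition of R.~Coifman and Y.~Meyer \cite{CM}. For a large fixed $J$, split $\sigma$ into the pieces
\[
\sigma\,\psi_j(\xi)\psi_l(\eta)\ \ (|j-l|<J),\qquad
\sigma\,\psi_j(\xi)\Theta_{j-J}(\eta),\qquad
\sigma\,\Theta_{j-J}(\xi)\psi_j(\eta)\ \ (j\geq J).
\]
On a neighbourhood of the rescaled support of each piece, $\sigma(x,2^j\xi,2^j\eta)$ and all its derivatives are $O(2^{jm})$. Cut off to that neighbourhood and expand in a Fourier series in $(\xi,\eta)$. The coefficients and their $x$-derivatives decay rapidly. The exponentials can be absorbed into the multipliers, at a polynomial cost in Lemma \ref{lem:sq}.

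By symmetry, it is then enough to estimate finite sums of the two forms
\[
\Sigma_1=\sum_jc_jF_jG_{j+i}\quad(|i|<J),\qquad \Sigma_2=\sum_{j\geq J}c_jF_jG_j .
\]
Here the $c_j(x)$ are bounded in $C^\infty$ and supported in $\mathcal K$, and
\[
F_j=2^{-j\nu_1}T^{\varphi_1}_\chi\beta_j(D)f,\qquad G_j=2^{-j\nu_2}T^{\varphi_2}_\chi\beta'_j(D)g .
\]
In $\Sigma_1$ both families are annular. The Cauchy--Schwarz and H\"older inequalities, together with \eqref{eq:Q}, give $\norm{\Sigma_1}_{L^r}\lesssim1$.

In $\Sigma_2$, the function $\beta_j$ is supported in $2^{j-1}\leq|\xi|\leq2^{j+1}$, and $(\beta_j')$ is a ball family supported in $|\eta|\leq2^{j-J+1}$. If $J$ is large, \eqref{eq:grad} gives $|\nabla_x\varphi_1+\nabla_x\varphi_2|\approx2^j$ on these supports. Let $H_j=c_jF_jG_j$. Integration by parts in $x$ and \eqref{eq:poly} show that $\widehat{H_j}(\zeta)$ and its derivatives are $O((2^j+|\zeta|)^{-N})$ outside an annulus $|\zeta|\approx2^j$. Thus $H_j$ differs by $O(2^{-j}\bra x^{-N})$ from a function with spectrum in a slightly larger annulus. By \eqref{eq:corona},
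\[
\norm{\Sigma_2}_{L^r}\lesssim1+\Big\|\Big(\sum_j|H_j|^2\Big)^{1/2}\Big\|_{L^r}
\lesssim1+\Big\|\Big(\sum_j|F_j|^2\Big)^{1/2}\Big\|_{L^{s_1}}\Big\|\sup_j|G_j|\Big\|_{L^{s_2}} .
\]
Lemma \ref{lem:sq} completes the proof.
\end{proof}

\begin{proof}[Proof of the boundedness in Theorem \ref{thm:main}]
Case (i) with $q=\infty$ is T.2. In all other cases, Lemma \ref{lem:loc} allows us to assume that $f$ and $g$ are localised. Case (i) with $q<\infty$ is then Proposition \ref{prop:shift} with two triples of type (A).

Let $p<2<q$. For $0<\delta\leq b$, to be chosen below, put
\[
\frac1{s_1}=\frac1p-\delta,\qquad\frac1{s_2}=\frac1q+\delta .
\]
Then $2\leq s_2<q$, so $\norm g_{L^{s_2}}\lesssim\norm g_{L^q}$. For $g$ we use the triple $(s_2,s_2,\nu_2)$ of type (A), with $\nu_2=(n-1)(b-\delta)$.

For (ii), take $\delta=\min\{a,b\}$. The triple $(p,s_1,\nu_1)$ with $\nu_1=(n-1)a+\delta$ is of type (B), and $\nu_1+\nu_2=\mu_1$.

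For (iii), we may assume that $b>a$, since otherwise $\mu_k=\mu_1$. Then $p>1$. Take $\delta=\min\{2a,b\}$, so that $2<s_1\leq p'$. The triple $(p,s_1,\nu_1)$ with $\nu_1=na+(n-k)(\delta-a)$ is of type (C), and
\[
\nu_1+\nu_2=ka+(n-1)b-(k-1)\delta=\mu_k .
\]
In both cases Proposition \ref{prop:shift} gives the result.
\end{proof}

\section{The wave phase}\label{sec:wave}

Let $\beta\in C_c^\infty(\R^n\setminus\{0\})$ and $\lambda\geq1$, and let $K_\lambda$ be the convolution kernel of $e^{i|D|}\beta(D/\lambda)$. By integration by parts, $K_\lambda(z)=O(\lambda^{-N}\bra z^{-N})$ outside any fixed neighbourhood of $\{-\xi/|\xi|:\xi\in\supp\beta\}$.

For $z$ near the unit sphere, write $\xi=\lambda t\omega$ with $|\omega|=1$, and apply stationary phase in $\omega$. This produces the phases $\lambda t(1\pm|z|)$. The one with the plus sign is negligible after integration in $t$. Substituting $t=\tau(1+|z|)$ in the other, we obtain
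\begin{equation}\label{eq:kernel}
K_\lambda(z)=\lambda^{\frac{n+1}2}\int e^{i\lambda\tau(1-|z|^2)}A_\lambda(\tau,z)\dd\tau+O(\lambda^{-N}\bra z^{-N}).
\end{equation}
Here the $A_\lambda$ have uniformly bounded derivatives and are supported in a fixed compact subset of $(0,\infty)\times\R^n$. In particular, we recover the well-known bounds (see, for example, \cite{KMST})
\begin{equation}\label{eq:kerbd}
|K_\lambda(z)|\lesssim\lambda^{\frac{n+1}2}\big(1+\lambda\big||z|-1\big|\big)^{-N},\qquad\norm{K_\lambda}_{L^1}\lesssim\lambda^{\frac{n-1}2}.
\end{equation}

Put $S_j=e^{i|D|}\psi_j(D)$. The kernel of $S_0$ is $O(\bra z^{-n-1})$, as in the proof of \eqref{eq:far}. Interpolating \eqref{eq:kerbd} with Plancherel's theorem gives, for $1\leq p\leq2$ and $j\geq0$,
\begin{equation}\label{eq:Sj}
\norm{S_j}_{L^p\to L^p}\lesssim2^{j(n-1)a},\qquad\norm{S_j}_{L^p\to L^{p'}}\lesssim2^{j(n+1)a}.
\end{equation}

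The next lemma gives the Frostman condition. For related estimates, see \cite{KMST}.

\begin{lem}\label{lem:frostman}
If $\norm g_{L^\infty}\leq1$, then $|S_lg|\lesssim2^{l(n-1)/2}$, and
\[
\int_{B(x_0,\rho)}|S_lg|^2\dd x\lesssim\rho\qquad(x_0\in\R^n,\ 0<\rho\leq1),
\]
uniformly in $l\geq0$.
\end{lem}

\begin{proof}
Let $\lambda=2^l$. The first bound follows from \eqref{eq:kerbd}, and it implies the second when $\lambda\rho\leq1$. Suppose that $\lambda\rho>1$, and let $g_1$ be the restriction of $g$ to $\{y:||y-x_0|-1|\leq2\rho\}$. Then $\norm{S_lg_1}_{L^2}^2\lesssim\rho$. On $B(x_0,\rho)$, \eqref{eq:kerbd} gives $|S_l(g-g_1)|\lesssim\lambda^{(n-1)/2}(\lambda\rho)^{-N}$. The integral of the square of this bound is $O(\rho(\lambda\rho)^{n-1-2N})=O(\rho)$.
\end{proof}

For $n\geq3$ define
\[
a_*=\frac{n-2}{4(n-1)},\qquad\frac1{p_*}=\frac12+a_* .
\]
The main ingredient is the following theorem, which is proved in Section \ref{sec:weighted}.

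\begin{thm}\label{thm:weighted}
Let $n\geq3$ and $0<\kappa\leq1$. Let $E\subset\R^n$ be a measurable set of diameter at most one such that
\begin{equation}\label{eq:frost}
|E\cap B(x,\rho)|\leq\kappa\rho\qquad(x\in\R^n,\ \rho>0).
\end{equation}
Then, for every $\varepsilon>0$ and $j\geq0$,
\[
\norm{S_jf}_{L^{p_*}(E)}\leq C_{n,\varepsilon}\,\kappa^{1/2}\,2^{j(a_*+\frac n4+\varepsilon)}\norm f_{L^{p_*}} .
\]
\end{thm}

\begin{prop}\label{prop:single}
Let $n\geq3$ and $0\leq2a\leq b\leq\frac12$, and let $B$ be a ball. For $j,l\geq0$ and $\varepsilon>0$,
\[
\norm{S_jf\cdot S_lg}_{L^r(B)}\lesssim2^{(\mu_W+\varepsilon)\max\{j,l\}}\norm f_{L^p}\norm g_{L^q}.
\]
\end{prop}

\begin{proof}
The region in the $(a,b)$-plane is the union of two triangles. They have the common vertices $(0,0)$ and $(a_*,\frac12)$, and their third vertices are $(0,\frac12)$ and $(\frac14,\frac12)$. The function $\mu_W$ is affine on each triangle. At the four vertices it equals $0$, $a_*+\frac n4$, $\frac{n-1}2$ and $\frac{n+1}4$, respectively. By bilinear Riesz--Thorin interpolation, it suffices to consider these four points.

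At $(0,0)$ we use Plancherel's theorem. At the other vertices $q=\infty$. Normalise $\norm g_{L^\infty}=1$ and put $w=|S_lg|$. At $(0,\frac12)$ we use the bound $w\lesssim2^{l(n-1)/2}$. At $(\frac14,\frac12)$, \eqref{eq:Sj} and Lemma \ref{lem:frostman} give
\[
\norm{wS_jf}_{L^{4/3}(B)}\leq\norm w_{L^2(B)}\norm{S_jf}_{L^4}\lesssim2^{j(n+1)/4}\norm f_{L^{4/3}} .
\]

At $(a_*,\frac12)$ we may assume that $B$ has diameter one. The set where $w$ is at most a large constant is handled by \eqref{eq:Sj}, because $(n-1)a_*<a_*+\frac n4$. The rest of $B$ is covered by $O(1+l)$ sets $E_i=\{x\in B:2^i<w\leq2^{i+1}\}$. By Lemma \ref{lem:frostman}, $E_i$ satisfies \eqref{eq:frost} with $\kappa=C4^{-i}\leq1$. Theorem \ref{thm:weighted} gives
\[
\norm{wS_jf}_{L^{p_*}(E_i)}\lesssim2^{j(a_*+\frac n4+\varepsilon)}\norm f_{L^{p_*}},
\]
and it remains to sum in $i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:wave}(i)]
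If $n=2$ or $b\leq2a$, then $\mu_W=\mu_{n-1}$ and Theorem \ref{thm:main} applies. Otherwise, expand $\sigma(x,2^j\xi,2^l\eta)$ in a Fourier series near the rescaled support of $\psi_j(\xi)\psi_l(\eta)$. This expresses $\TT(\psi_j(D)f,\psi_l(D)g)$ as a sum of terms
\[
2^{m\max\{j,l\}}c(x)\,S_jf'\cdot S_lg',
\]
where $f'$ and $g'$ are translates of $f$ and $g$. The coefficients $c$ are supported in $\mathcal K$, and the sum of their supremum norms is bounded. Proposition \ref{prop:single} allows us to sum in $j$ and $l$ when $m<-\mu_W$.

Now let $p>1$, and drop the assumption of compact support. Apply a partition of unity in $x$ formed by the integer translates of one function. The constants above depend on finitely many seminorms of the amplitude. Translation invariance of the phases and Lemma \ref{lem:loc} therefore give
\[
\big\|\TT(f,g)\big\|_{L^r}^r\lesssim\sum_{z\in\Z^n}\norm{f(\cdot+z)}_{p,*}^r\norm{g(\cdot+z)}_{q,*}^r .
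\]
By H\"older's and Young's inequalities, the right side is $O(\norm f_{L^p}^r\norm g_{L^q}^r)$.
\end{proof}

\section{Counterexamples}\label{sec:examples}

In this section we prove the sharpness in Theorem \ref{thm:main}, and Theorem \ref{thm:wave}(ii). We take $\varphi_2$ to be the wave phase and $\varphi_1=x\cdot\xi+\phi(\xi)$, where $\phi$ is real, homogeneous of degree one and smooth away from the origin. Both phases are non-degenerate.

Let $\Psi\in C_c^\infty(\{\frac14<|\xi|<4\})$ equal one on $\{\frac12\leq|\xi|\leq2\}$. Let $\chi$ equal one on $B(0,3)$, and let it be either compactly supported or identically one. Put
\[
\sigma(x,\xi,\eta)=\chi(x)\sum_{j\geq1}100^{jm}\Psi(100^{-j}\xi)\Psi(100^{-j}\eta)\in S^m_{1,0}(n,2).
\]
Suppose that $\TT$ is bounded. Let $\lambda=100^j$ be large, and let $f,g$ have spectra in $\{\lambda/2\leq|\xi|\leq2\lambda\}$. For such functions the Hardy and Lebesgue norms are equivalent, so
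\begin{equation}\label{eq:test}
\lambda^m\big\|e^{i\phi(D)}f\cdot e^{i|D|}g\big\|_{L^r(B(0,3))}\lesssim\norm f_{L^p}\norm g_{L^q},
\end{equation}
with the usual modification for $\mathrm{BMO}$. Below, $\beta$ and $\gamma$ denote non-zero, non-negative bump functions in the appropriate number of variables. They are supported in small balls about the last unit vector and about the origin, respectively.

\subsection*{Case I: $q\leq2$ or $p\geq2$}
These examples are the standard ones; compare \cite{KMT1}. Let $\phi=|\xi|$ and $h(x)=\check\beta(\lambda x)$. By \eqref{eq:kerbd},
\[
|e^{\pm i|D|}h(x)|\lesssim\lambda^{-\frac{n-1}2}\big(1+\lambda\big||x|-1\big|\big)^{-N}.
\]
Since $\norm h_{L^2}^2\approx\lambda^{-n}$, it follows that $|e^{i|D|}h|\gtrsim\lambda^{-(n-1)/2}$ on a subset of $B(0,3)$ of measure $\gtrsim\lambda^{-1}$.

Taking $f=g=h$ in \eqref{eq:test} gives $m\leq-(n-1)(\frac1r-1)$. Taking $f=g=e^{-i|D|}h$ gives $m\leq-(n-1)(1-\frac1r)$. For $r=\infty$ we use here that the mean oscillation of $h^2$ on $B(0,\lambda^{-1})$ is a positive constant. Thus \eqref{eq:RRS} is necessary in case (i) of Theorem \ref{thm:main}.

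\subsection*{Case II: $p<2<q$}
The following lemma constructs a suitable $g$ from a given $f$.

\begin{lem}\label{lem:test}
Assume \eqref{eq:test}. Let $f$ have spectrum as above, and put $u=e^{i\phi(D)}f$. Suppose that a set $E\subset B(0,3)$ and numbers $V>0$ and $0<\ell\leq1$ satisfy:
\begin{enumerate}
\item[(a)] $\norm u_{L^2(E)}\gtrsim\norm u_{L^2}$ and $\norm u_{L^\infty}\lesssim|E|^{-1/2}\norm u_{L^2}$;
\item[(b)] $\norm f_{L^p}\lesssim V^a\norm f_{L^2}$;
\item[(c)] the $\sqrt n/\lambda$-neighbourhood of $E$ lies in a set $E^+$ with $|E^+|\lesssim|E|$. The set $E^+$ is a disjoint union of parallel segments, or of arcs of orbits of the rotations in the $(x_1,x_n)$-plane. These curves have length $\approx\ell$, and their tangents make an angle at most $\pi/8$ with the $x_1$-axis.
\end{enumerate}
Then, for every $\varepsilon>0$,
\[
\lambda^{m-\varepsilon}\,(|E|/V)^a\,(\ell/|E|)^b\lesssim1 .
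\]
\end{lem}

\begin{proof}
Let $\widehat h$ be a non-zero, non-negative bump function supported so close to $e_1$ that $|h|\gtrsim1$ on $[0,1]^n$. Let $\mathcal Z$ be the set of $z\in\Z^n$ for which the cube $I_z=\lambda^{-1}(z+[0,1]^n)$ meets $E$. Put
\[
g_z=e^{-i|D|}[h(\lambda\cdot-z)],\qquad g=\sum_{z\in\mathcal Z}\epsilon_zg_z,
\]
with independent random signs $\epsilon_z$. Khintchine's inequality, (a), and the fact that $r<2$ give
\begin{equation}\label{eq:lower}
\big(\mathbb E\|u\,e^{i|D|}g\|^r_{L^r(E)}\big)^{1/r}\gtrsim\norm u_{L^r(E)}\gtrsim|E|^{\frac1r-\frac12}\norm f_{L^2}.
\end{equation}

By the kernel bounds of Section \ref{sec:wave}, we have $|g_z(y)|^2\lesssim\Omega(y-x)$ for all $x\in I_z$, where
\[
\Omega(v)=\lambda^{1-n}\big(1+\lambda\big||v|-1\big|\big)^{-2}\mathbf 1_{B(e_1,1/10)}(v)+\lambda^{-2n}.
\]
Along each curve in (c), the derivative of $|y-x|$ is at least $1/2$ in modulus wherever $y-x\in B(e_1,1/10)$. So the integral of $\Omega(y-\cdot)$ over the curve is $O(\lambda^{-n})$. Fubini's theorem and Plancherel's theorem now give
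\[
\sum_z|g_z(y)|^2\lesssim\lambda^n\int_{E^+}\Omega(y-x)\dd x\lesssim\frac{|E|}\ell,\qquad\sum_z\norm{g_z}^2_{L^2}\lesssim|E| .
\]
For $q<\infty$, Khintchine's inequality yields $\mathbb E\norm g^q_{L^q}\lesssim(|E|/\ell)^{q/2-1}|E|$. Therefore
\[
\big(\mathbb E\norm g_{L^q}^r\big)^{1/r}\lesssim\lambda^\varepsilon|E|^{1/2}\ell^{-b}.
\]
This also holds for $q=\infty$, by Bernstein's inequality from a large finite exponent. Insert it, together with \eqref{eq:lower} and (b), into \eqref{eq:test}. Since $\frac1r-1=a-b$, the lemma follows.
\end{proof}

\subsubsection*{The phases}
For $1\leq d\leq n-1$, write $\xi_{(d)}=(\xi_1,\dots,\xi_d,\xi_n)$, and let $\xi^{(d)}$ denote the remaining coordinates. Choose $\varrho\in C_c^\infty((\frac14,\frac34))$, non-negative and with integral one. Put
\[
M(s,t)=\int\max\{s,\tau t\}\varrho(\tau)\dd\tau,\qquad\phi_d(\xi)=M(|\xi_{(d)}|,|\xi|).
\]
Then $\phi_d$ is smooth away from the origin and equals $|\xi_{(d)}|$ near the ray through $e_n$. The function $M$ is convex, and its partial derivatives are non-negative and not both zero. It follows that the Hessian of $\phi_d$ has rank at least $d$. Note that $\phi_{n-1}=|\xi|$.

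For $2\leq k\leq n-1$, the function
\[
\Delta(\xi)=|(\xi_1,\xi_n)|+|(\xi_2,\dots,\xi_k,\xi_n)|-\xi_n-|\xi_{(k)}|
\]
vanishes to fourth order on the ray through $e_n$. Multiply it by a homogeneous cut-off to a cone of aperture $\varepsilon_0$ about this ray. The product has second derivatives $O(\varepsilon_0^2)$ on the unit sphere. Adding it to $\phi_k$, with $\varepsilon_0$ small, gives a function $\widetilde\phi_k$ whose Hessian has rank at least $k$, and which equals $\phi_k+\Delta$ near the ray. We take the supports of $\beta$ and $\gamma$ small in terms of $\varepsilon_0$.

\subsubsection*{The functions}
For $\rho=\lambda^{-1}$ or $\rho=\lambda^{-1/2}$, define $u_{d,\rho}$ and the associated set $E$ by
\begin{gather*}
\widehat{u_{d,\rho}}(\xi)=e^{i|\xi_{(d)}|}\beta(\xi_{(d)}/\lambda)\gamma(\rho\,\xi^{(d)}),\\
E=\big\{x:\ \big||x_{(d)}|-1\big|\leq C\lambda^{-1},\ |x_{(d)}+e_n|\leq\tfrac1{10},\ |x^{(d)}|\leq C\rho\big\}.
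\end{gather*}
The function $u_{d,\rho}$ is the tensor product of a wave kernel in $d+1$ variables and a dilated Schwartz function. By the kernel bounds and Plancherel's theorem, (a) holds if $C$ is large. Condition (c) holds with circular arcs and $\ell=1$.

For $n\geq3$ we also define $u_0$ and its set $E$ by
\begin{gather*}
\widehat{u_0}(\xi)=\gamma(\lambda^{-1/2}\xi_1)\beta\big((\xi_2,\dots,\xi_n)/\lambda\big),\\
E=\{x:|x_1|\leq C\lambda^{-1/2},\ |(x_2,\dots,x_n)|\leq C\lambda^{-1}\}.
\end{gather*}
Here (a) is clear, and (c) holds with segments and $\ell=\lambda^{-1/2}$.

We apply Lemma \ref{lem:test} to $f=e^{-i\phi(D)}u$ with the following data. Rows 2--4 are used only for $n\geq3$ and $b>2a$, in which case $p>1$.
\[
\renewcommand{\arraystretch}{1.35}
\begin{array}{c|c|c|c|c|c|l}
&\phi&u&|E|&V&\ell&\text{lower bound for }-m\\ \hline
1&\phi_d&u_{d,\lambda^{-1}}&\lambda^{d-n}&\lambda^{-n}&1&da+(n-d)b\\
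2&\widetilde\phi_k&u_{1,\lambda^{-1}}&\lambda^{1-n}&\lambda^{k-1-n}&1&(n-1)b-(k-2)a\\
3&|\xi|&u_{1,\lambda^{-1/2}}&\lambda^{-n/2}&\lambda^{-1-n/2}&1&a+\frac n2b\\
4&|\xi|&u_0&\lambda^{1/2-n}&\lambda^{-3/2}&\lambda^{-1/2}&(n-1)b-(n-2)a
\end{array}
\]

It remains to verify (b). In row 1, $\widehat f$ is a bump function adapted to a cube of side $\lambda$. In row 3, $\widehat f$ is adapted to a box of dimensions $\lambda\times\lambda^{1/2}\times\dots\times\lambda^{1/2}\times\lambda$. Indeed,
\[
|\xi|-|\xi_{(1)}|=\frac{|\xi^{(1)}|^2}{|\xi|+|\xi_{(1)}|}
\]
has bounded derivatives after rescaling that box to unit size. In both rows, (b) holds with $V$ equal to the reciprocal of the volume of the box.

In rows 2 and 4 we use $\norm f_{L^p}\leq\norm f_{L^1}^{2a}\norm f_{L^2}^{1-2a}$. In row 2, $\widehat f$ is the product of $e^{i\xi_n-i|(\xi_2,\dots,\xi_k,\xi_n)|}$ and a bump function adapted to a cube of side $\lambda$. By \eqref{eq:kerbd} in $k$ variables, $\norm f_{L^1}\lesssim\lambda^{(k-1)/2}$, while $\norm f_{L^2}\approx\lambda^{n/2}$. In row 4, $\widehat f$ is the product of $e^{-i|(\xi_2,\dots,\xi_n)|}$ and a bump function adapted to a box of dimensions $\lambda^{1/2}\times\lambda\times\dots\times\lambda$. Hence $\norm f_{L^1}\lesssim\lambda^{(n-2)/2}$, while $\norm f_{L^2}\approx\lambda^{n/2-1/4}$. These give the stated values of $V$.

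Row 1 with $d=n-1$ and $d=1$ proves the sharpness of Theorem \ref{thm:main}(ii). Row 1 with $d=n-1$ and $d=k$, together with row 2, proves the sharpness of (iii). Row 1 with $d=n-1$, together with rows 3 and 4, proves Theorem \ref{thm:wave}(ii). \qed

\begin{rem}
The function $\widetilde\phi_{n-1}$ can be taken arbitrarily close to $|\xi|$ in $C^2(\Sph^{n-1})$. So the gain of $\mu_W$ over $\mu_{n-1}$ cannot be explained by curvature alone.
\end{rem}

\section{A weighted estimate}\label{sec:weighted}

In this section we prove Theorem \ref{thm:weighted}. Put $\lambda=2^j$ and $d=n-2$. Fix a small $\varepsilon>0$ and let $\delta=\lambda^{\varepsilon-1}$. We write $X\lessapprox Y$ if $X\leq C_\varepsilon\lambda^{C\varepsilon}Y$, where $C$ depends only on $n$.

By \eqref{eq:frost}, $|E|\leq\kappa$. For bounded $\lambda$ the theorem follows from this and H\"older's inequality, so we assume that $\lambda$ is large. Let $K$ be the kernel of $S_j$. For $|h|\leq\mathbf 1_E$, put
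\[
u(y)=\int K(x-y)h(x)\dd x .
\]
We shall prove that
\begin{align}
\int|u|^3&\lessapprox\lambda^{7/2}\kappa^2|E|&&(n=3),\label{eq:L3}\\
\int|u|^4&\lessapprox\lambda^{n+2+2/d}\kappa^{2+2/d}|E|&&(n\geq4).\label{eq:L4}
\end{align}

These estimates imply the theorem. Indeed, \eqref{eq:frost} passes to subsets of $E$, so they are restricted type bounds for the operator $h\mapsto u$ on $E$. This operator is also bounded on $L^2$. Marcinkiewicz interpolation, with parameter $3/4$ if $n=3$ and $d/(d+1)$ if $n\geq4$, gives a bound on $L^{p_*'}$. The respective norms are at most
\[
(\lambda^{7/2}\kappa^2)^{1/4}\qquad\text{and}\qquad(\lambda^{n+2+2/d}\kappa^{2+2/d})^{\frac d{4(d+1)}},
\]
up to a factor $C_\varepsilon\lambda^{C\varepsilon}$. Both expressions equal $\kappa^{1/2}\lambda^{a_*+n/4}$. The theorem follows by duality.

\subsection{Reduction to spheres of codimension two}
In what follows, $\Gamma$ ranges over the $d$-dimensional spheres in $\R^n$ with radius in $[\frac12,2]$, equipped with surface measure.

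\begin{lem}\label{lem:spheres}
For $\nu=1,2$,
\[
\int|u|^{2+\nu}\lessapprox\lambda^{n-1}\kappa|E|\,\sup_\Gamma\int_\Gamma|u|^\nu+\kappa^{1+\nu}|E| .
\]
\end{lem}

\begin{proof}
Fix $x_0\in E$. By \eqref{eq:kerbd},
\[
|u(y)|\lesssim\lambda^{\frac{n+1}2}\big|\{x\in E:\big||x-y|-1\big|\leq\delta\}\big|+\lambda^{-N}|E|\bra{y-x_0}^{-N}.
\]
Apply this to two of the factors in $|u|^{2+\nu}$, and use $|u|\lesssim\lambda^n|E|$ in the error term. We get
\begin{equation}\label{eq:pairs}
\int|u|^{2+\nu}\lesssim\lambda^{n+1}\iint_{E\times E}\Big(\int_{Y(x,\tilde x)}|u|^\nu\Big)\dd x\dd\tilde x+|E|^{2+\nu}.
\end{equation}
Here $Y(x,\tilde x)$ is the intersection of the $\delta$-neighbourhoods of the unit spheres centred at $x$ and $\tilde x$. Let $\ell=|x-\tilde x|\leq1$. We claim that
\begin{equation}\label{eq:slice}
\int_{Y(x,\tilde x)}|u|^\nu\lesssim\frac{\delta^2}{\ell+\delta}\,\sup_\Gamma\int_\Gamma|u|^\nu .
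\end{equation}

If $\ell\geq20\delta$, take coordinates in which the two centres are $(\pm\ell/2,0)$, and write $y=(y_1,r_0\omega)$ with $\omega\in\Sph^d$. On $Y(x,\tilde x)$ we have $|y_1|\leq2\delta/\ell\leq1/10$. For each $y_1$, the radius $r_0$ lies in a subinterval of $[\frac12,2]$ of length $O(\delta)$. This gives \eqref{eq:slice}. If $\ell<20\delta$, we integrate over the whole shell about $x$. The mean over a sphere is an average of the means over its great subspheres, and \eqref{eq:slice} follows again.

Finally, \eqref{eq:frost} gives $\int_E(|x-\tilde x|+\delta)^{-1}\dd\tilde x\lesssim\kappa\log\lambda$. Inserting \eqref{eq:slice} into \eqref{eq:pairs} proves the lemma.
\end{proof}

To obtain \eqref{eq:L3} and \eqref{eq:L4}, it is now enough to show that, uniformly in $\Gamma$,
\begin{align}
\norm u_{L^1(\Gamma)}&\lessapprox\lambda^{3/2}\kappa&&(n=3),\label{eq:G1}\\
\norm u_{L^2(\Gamma)}&\lessapprox\lambda^{\frac32+\frac1d}\kappa^{\frac12+\frac1d}&&(n\geq4).\label{eq:G2}
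\end{align}

After a rigid motion, $\Gamma$ consists of the points $y(\omega)=(0,r_0\omega)$ with $\omega\in\Sph^d$. Write $x=(s,\rho\theta)$, where $s\in\R$, $\rho>0$ and $\theta\in\Sph^d$. With $\gamma=1-r_0^2$, we have
\begin{equation}\label{eq:t}
1-|x-y(\omega)|^2=2r_0\rho\,(\theta\cdot\omega-t),\qquad t=\frac{s^2+\rho^2-\gamma}{2r_0\rho}.
\end{equation}
Let $s_0=\max\{\gamma,0\}^{1/2}$, and let $L=L(x)$ be the distance from $x$ to the pair of points $(\pm s_0,0)$. When $r_0\leq1$, these points are the centres of the unit spheres containing $\Gamma$. In all cases
\begin{equation}\label{eq:L}
L^2-\rho^2=(|s|-s_0)^2\leq|s^2-\gamma| .
\end{equation}

Let $Z$ be the set of $x$ such that $|1-|x-y(\omega)|^2|\leq\delta$ for some $\omega$. Outside $Z$ we have $K(x-y(\omega))=O(\lambda^{-N})$, so $E\setminus Z$ makes a negligible contribution. The set $Z$ is bounded, and $|s^2+\rho^2-\gamma|\leq2r_0\rho+\delta$ on $Z$. Hence, on $Z$,
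\begin{equation}\label{eq:Z}
\rho\leq L\lesssim(\rho+\delta)^{1/2},\qquad\text{and}\qquad|t|\leq2\ \text{ if }\rho\geq\delta .
\end{equation}

\subsection{The case $n=3$}
For $x\in Z$, \eqref{eq:t} and \eqref{eq:Z} show that the set of $\omega\in\Sph^1$ with $|1-|x-y(\omega)|^2|\leq\delta$ has measure at most
\[
C\min\{1,(\delta/\rho)^{1/2}\}\lesssim\frac{\delta^{1/2}}{L+\delta^{1/2}}.
\]
By \eqref{eq:kerbd} and \eqref{eq:frost},
\[
\norm u_{L^1(\Gamma)}\lesssim\lambda^2\delta^{1/2}\int_E\frac{\dd x}{L(x)+\delta^{1/2}}+\kappa\lessapprox\lambda^{3/2}\kappa .
\]
This is \eqref{eq:G1}.

\subsection{The case $n\geq4$}
Define $Q\in(2,\infty]$ by $\frac1Q=\frac12-\frac1d$. We need an oscillatory estimate and a change of variables. The first uses the endpoint Strichartz estimate \cite{KT}. For $d\geq3$ and $\mathcal EF(y,\tau)=\int_{\R^d}e^{i(y\cdot\zeta+\tau|\zeta|^2)}F(\zeta)\dd\zeta$, it states that
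\begin{equation}\label{eq:KT}
\norm{\mathcal EF}_{L^2_\tau(\R;L^Q_y(\R^d))}\lesssim\norm F_{L^2(\R^d)}.
\end{equation}

\begin{lem}\label{lem:model}
Let $d\geq2$. Let $\mathcal A$ be a family of functions with uniformly bounded derivatives of each order, supported in a fixed compact subset of $(0,\infty)\times\Sph^d$. For $\Lambda\geq1$, put
\[
U_\Lambda F(\theta,t)=\sup_{A\in\mathcal A}\Big|\iint e^{i\Lambda\tau(\theta\cdot\omega-t)}A(\tau,\omega)F(\omega)\dd\omega\dd\tau\Big| .
\]
Then $\norm{U_\Lambda F}_{L^Q(\Sph^d\times[-2,2])}\lesssim\Lambda^{\frac1d-\frac d2}\norm F_{L^2(\Sph^d)}$.
\end{lem}

\begin{proof}
Suppose that $d=2$, so that $Q=\infty$. The integral in $\tau$ is $O((1+\Lambda|\theta\cdot\omega-t|)^{-1})$. Since $\theta\cdot\omega$ is uniformly distributed on $[-1,1]$, this function has norm $O(\Lambda^{-1/2})$ in $L^2(\Sph^2)$. The Cauchy--Schwarz inequality gives the result.

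Let $d\geq3$. By compactness, we may confine $(\theta,t)$ and $\omega$ to small neighbourhoods of points $(\theta_0,t_0)$ and $\omega_0$. Choose $\omega_\infty\in\Sph^d\setminus\{\omega_0\}$ with $\theta_0\cdot\omega_\infty\neq t_0$, and rotate so that $\omega_\infty=e_{d+1}$. Use the stereographic coordinates
\[
\omega=\frac{(2\zeta,\,|\zeta|^2-1)}{1+|\zeta|^2},
\]
in which $\zeta$ ranges over a bounded subset of $\R^d$. Write $\theta=(\theta',\theta_{d+1})$. The number $c=\theta_{d+1}-t$ is bounded away from zero, and
\[
\theta\cdot\omega-t=\frac{c}{1+|\zeta|^2}\big(|\zeta|^2+v\cdot\zeta+v_0\big),\qquad v=\frac{2\theta'}c,\quad v_0=-\frac{\theta_{d+1}+t}c .
\]
The pair $(v,v_0)$ is a system of affine coordinates for the line in $\R^{d+2}$ spanned by $(\theta,t)$. The cylinder $\Sph^d\times\R$ is transversal to these lines. So $(\theta,t)\mapsto(v,v_0)$ is a local diffeomorphism.

Take $\tau c/(1+|\zeta|^2)$ as the new variable $\tau$. It ranges over a fixed compact set $I\subset\R\setminus\{0\}$, and the phase becomes $\Lambda\tau(|\zeta|^2+v\cdot\zeta+v_0)$. Expand the new amplitude in a Fourier series in $(\tau,\zeta)$. The coefficients depend on $A$, $\theta$ and $t$, but they decay rapidly and uniformly. It therefore suffices to estimate
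\[
W(v,v_0)=\int_Ie^{i\Lambda\tau v_0}\,e(\tau)\,\mathcal EF(\Lambda\tau v,\Lambda\tau)\dd\tau ,
\]
where $|e|\leq1$ and $F\in L^2(\R^d)$. Apply the Hausdorff--Young inequality in $v_0$ and H\"older's inequality on $I$. Then apply Minkowski's inequality, rescale, and use \eqref{eq:KT}. This gives
\begin{align*}
\norm W_{L^Q}&\lesssim\Lambda^{-\frac1Q}\norm{\mathcal EF(\Lambda\tau v,\Lambda\tau)}_{L^Q_vL^2_\tau(I)}\\
&\leq\Lambda^{-\frac1Q}\norm{\mathcal EF(\Lambda\tau v,\Lambda\tau)}_{L^2_\tau(I)L^Q_v}
\lesssim\Lambda^{-\frac{d+1}Q-\frac12}\norm F_{L^2}.
\end{align*}
The last exponent equals $\frac1d-\frac d2$.
\end{proof}

\begin{lem}\label{lem:density}
Let $\rho_0\geq\delta$ and $D=\{x\in Z:\rho_0\leq\rho<2\rho_0,\ L_0\leq L<2L_0\}$. For every measurable $\Phi\geq0$,
\[
\int_D\Phi(\theta,t)\dd x\lesssim\frac{\rho_0^{d+2}}{L_0}\int_{\Sph^d\times[-2,2]}\Phi\dd\theta\dd t .
\]
\end{lem}

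\begin{proof}
We have $\dd x=\rho^d\dd s\dd\rho\dd\theta$. In the $(s,\rho)$-plane, the level curves of $t$ lie on the circles
\[
s=P\cos\vartheta,\qquad\rho=r_0t+P\sin\vartheta,\qquad P^2=\gamma+r_0^2t^2 .
\]
Direct computation gives $\dd s\dd\rho=r_0\rho\dd t\dd\vartheta$. So it is enough to show that, for each $t$, the angles $\vartheta$ corresponding to points of $D$ form a set of measure $O(\rho_0/L_0)$.

This is trivial if $L_0\leq10\rho_0$. Otherwise, at any point of $D$ on the circle, \eqref{eq:t} and \eqref{eq:L} give
\[
P\geq|\rho-r_0t|=\frac{|\rho^2-(s^2-\gamma)|}{2\rho}\geq\frac{L^2-2\rho^2}{2\rho}\gtrsim\frac{L_0^2}{\rho_0}.
\]
The relevant part of the circle lies in two discs of radius $2L_0$, so its length is $O(L_0)$. Dividing by $P$ gives the required bound.
\end{proof}

\begin{proof}[Proof of \eqref{eq:G2}]
By duality, it is enough to prove that
\begin{equation}\label{eq:dual}
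\int_{E\cap Z}|\mathcal RF|\lessapprox\lambda^{\frac32+\frac1d}\kappa^{1/Q'},\qquad\text{where}\quad\mathcal RF(x)=\int_{\Sph^d}K(x-y(\omega))F(\omega)\dd\omega
\end{equation}
and $\norm F_{L^2(\Sph^d)}=1$.

Consider first the part of $Z$ where $\rho<\delta$. There $L\lesssim\delta^{1/2}$, by \eqref{eq:Z}. Its intersection with $E$ therefore has measure at most
\[
C\min\{\kappa\delta^{1/2},\ \delta^{d+3/2}\}\lesssim\delta^{1/2}\kappa^{1/Q'}\delta^{(d+1)/Q}=\kappa^{1/Q'}\delta^{\frac d2-\frac1d}.
\]
Since $|\mathcal RF|\lesssim\lambda^{(d+3)/2}$, this part satisfies \eqref{eq:dual}.

The rest of $Z$ is covered by $O(\log^2\lambda)$ sets $D$ as in Lemma \ref{lem:density}. By \eqref{eq:Z}, each non-empty one has $L_0^2\lesssim\rho_0$. Fix such a set $D$. Insert \eqref{eq:t} into \eqref{eq:kernel}, and take $2r_0\rho\tau/\rho_0$ as the new variable $\tau$. The resulting amplitudes belong to a fixed family $\mathcal A$ as in Lemma \ref{lem:model}. Hence
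\[
|\mathcal RF(x)|\lesssim\lambda^{\frac{d+3}2}U_{\lambda\rho_0}F(\theta,t)+\lambda^{-N}\qquad(x\in D).
\]
The error term is negligible in \eqref{eq:dual}, because $|E|\leq\kappa\leq1$. By Lemmas \ref{lem:model} and \ref{lem:density}, the norm of the main term in $L^Q(D)$ is at most a constant times
\[
\lambda^{\frac{d+3}2}\Big(\frac{\rho_0^{d+2}}{L_0}\Big)^{1/Q}(\lambda\rho_0)^{\frac1d-\frac d2}
=\lambda^{\frac32+\frac1d}\rho_0^{-1/d}L_0^{-1/Q}
\lesssim\lambda^{\frac32+\frac1d}L_0^{-1/Q'}.
\]
The set $D$ lies in two balls of radius $2L_0$, so $|E\cap D|\lesssim\kappa L_0$ by \eqref{eq:frost}. H\"older's inequality now gives
\[
\int_{E\cap D}|\mathcal RF|\lesssim\lambda^{\frac32+\frac1d}\kappa^{1/Q'} .
\]
Summing over $D$ proves \eqref{eq:dual}. This completes the proofs of \eqref{eq:G2} and of Theorem \ref{thm:weighted}.
\end{proof}

\end{document}
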